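\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\newcommand{\End}{\mathsf{End}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Schur--Weyl duality over finite fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Benson and Doty
that $V^{\otimes r}$ satisfies Schur--Weyl duality, for both $GL(V)$ and
$SL(V)$, over every field $k$ with more than $r$ elements. The duality
over infinite fields is not assumed; it is proved at the same time. We
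also shorten the proof that
$k\Sym_r\cong\End_{GL(V)}(V^{\otimes r})$ over every field when
$\dim_k V>r$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Fix a field $k$ and positive integers $n$ and $r$. Write
$v_1,\dots,v_n$ for the standard basis of $V=k^n$, and put
$T=V^{\otimes r}$. The tensors
$v_\ii=v_{i_1}\otimes\dots\otimes v_{i_r}$, for
$\ii\in\{1,\dots,n\}^r$, form a basis of $T$. An $n\times n$ matrix $g$,
invertible or not, acts on $T$ as $g^{\otimes r}$, and a permutation
$\sigma\in\Sym_r$ acts by moving the factor in place $j$ to place
$\sigma(j)$. Throughout, $G$ stands for either $GL(V)$ or $SL(V)$.
Matrices and permutations commute on $T$, which gives homomorphisms
\[
\rho\colon k\Sym_r\to\End_G(T),\qquad
\varphi\colon kG\to\End_{\Sym_r}(T).
\]
Schur--Weyl duality is the assertion that both are onto.

The case $k=\C$ is due to Schur \cite{Schur}. For a general infinite
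field, $\varphi$ is treated in Green's book \cite{Green}, and the harder
statement about $\rho$ is a theorem of De Concini and Procesi
\cite{DP}. Benson and Doty \cite[Corollary 4.4]{BD} showed that the
duality holds whenever $|k|>r$. They also showed
\cite[Theorem 2.1]{BD} that for $G=GL(V)$ and $n>r$ the map $\rho$ is an
isomorphism over every field.

Our aim is to prove these two results directly; they appear below as
Corollary \ref{cor:duality} and Theorem \ref{th:stable}. Beyond basic
linear algebra and the existence of an algebraic closure $\overline k$,
we use two facts. One is that a polynomial which vanishes on $k^N$, and
has degree less than $|k|$ in each variable, is zero. The other is that,
over any field, a matrix of determinant $1$ is a product of elementary
matrices $E_{ab}(t)=1+te_{ab}$, where $a\ne b$ and $e_{ab}$ is a matrix
unit.

We make two remarks on how this compares with earlier proofs. First, the
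proof in \cite{BD} starts from the duality over algebraically closed
fields. It carries the surjectivity of $\varphi$ to Kostant's $\Z$-form
of the enveloping algebra and from there to $k$, and it reaches $\rho$
through a lemma of Bryant \cite{Bryant}. Cruz's extension to commutative
rings \cite{Cruz} follows the same route and relies on \cite{BD}. We
keep the idea of interpolating in the parameter of $E_{ab}(t)$, which
\cite{BD} adapts from Carter and Lusztig \cite{CL}, but apply it to a
product of elementary matrices. Enveloping algebras and integral forms
are then not needed.

Second, the deepest ingredient of those proofs, the theorem of De
Concini and Procesi, is quoted in them without proof. The proofs of it
known to us use the straightening law \cite{DP}, dominant dimension and
tilting modules \cite{KSX}, the Cohen--Macaulay property of
determinantal varieties \cite{Hashimoto}, or Murphy's basis, good
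filtrations and the case $k=\C$ \cite{Doty}; see also \cite{Donkin} for
more general permutation modules. In Section \ref{sec:schur} we replace
it by an elimination argument that clears one weight space at a time.
The argument rests on a form of James's kernel intersection theorem
\cite{James}, which we prove by a short induction.

\section{The Carter--Lusztig isomorphism over any field}\noindent
Over an infinite field, $\rho$ is an isomorphism for $n\ge r$ by
\cite[Lemma 3.1]{CL}. Over $\F_2$ this fails for $n=r=2$, as is shown in
\cite{BD}. We follow \cite{BD} in evaluating at
$v_1\otimes\dots\otimes v_r$ and using one spare basis vector. A single
identity takes the place of the two coefficient comparisons made there.

\begin{theorem}\label{th:stable}
Over any field, $\rho$ is injective for $n\ge r$ and bijective for
$n>r$.
\end{theorem}

\begin{proof}
Put $z=v_1\otimes\dots\otimes v_r$. The $\sigma z$ are distinct basis
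tensors, so $\rho$ is injective.

Now let $n>r$, let $\theta\in\End_G(T)$, and put $x=\theta z$. Given
$a\le r$, define $g,s\in SL(V)$ and $p\in\End_k(V)$ by
\[
gv_a=v_a+v_n;\qquad sv_a=v_n,\quad sv_n=-v_a;\qquad pv_n=0,
\]
each map fixing the remaining basis vectors. Then $gz=z+sz$, and so
$gx=x+sx$. Apply $p$. Since $pg=p$ we get $psx=0$, and hence
$s^{-1}psx=0$. But $s^{-1}ps$ kills the basis tensors having $v_a$ as a
factor and fixes all the others. So every basis tensor occurring in $x$
has $v_a$ as a factor. This holds for $a=1,\dots,r$, whence
$x\in k\Sym_r\,z$. After subtracting an element of $\rho(k\Sym_r)$ from
$\theta$, we may assume that $\theta z=0$.

As $n>r$, the group $SL(V)$ is transitive on linearly independent
$r$-tuples, so $\theta$ kills every pure tensor with independent
factors. These tensors span $T$. Indeed, $V$ is spanned by the vectors
outside any proper subspace, so in an arbitrary pure tensor we may
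expand the factors, from left to right, in vectors outside the span of
the preceding factors. Thus $\theta=0$.
\end{proof}

\section{The centralizer of the Schur algebra}\label{sec:schur}\noindent
In this section $k$ is any field. We show that an operator commuting
with a few particular elements of the Schur algebra $\End_{\Sym_r}(T)$
lies in $\rho(k\Sym_r)$.

Order $\Z^n$ lexicographically, so that its standard basis satisfies
$\varepsilon_1>\dots>\varepsilon_n$. This total order is compatible with
addition. The \emph{weight} of $v_\ii$ is
$\varepsilon_{i_1}+\dots+\varepsilon_{i_r}$, and $T_\lambda$ is the span
of the basis tensors of weight $\lambda$. For $1\le a<n$ put
$u_a=E_{a,a+1}(1)$ and $l_a=E_{a+1,a}(1)$. Multilinearity gives, for
$x\in T_\lambda$,
\begin{equation}\label{eq:triangular}
u_a^{\pm1}x-x\in\bigoplus_{\mu>\lambda}T_\mu,\qquad
l_a^{\pm1}x-x\in\bigoplus_{\mu<\lambda}T_\mu.
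\end{equation}
Let $P_\lambda$ be the space of vectors in $T_\lambda$ fixed by every
$u_a$.

By a \emph{column system} we mean a partition $C$ of the set
$\{1,\dots,r\}$ into blocks of size at most $n$. Let $v_C$ be the basis
tensor that has $v_1,v_2,\dots$, in this order, in the places of each
block. Let $\Sym_C$ be the group of permutations preserving every block,
and put
\[
\kappa_C=\sum_{\tau\in\Sym_C}\sgn(\tau)\,\tau,\qquad w_C=\kappa_Cv_C.
\]
The weight of $C$ is the weight $\lambda$ of $v_C$; thus $\lambda_a$
counts the blocks of size at least $a$. The vector $w_C$ is a tensor
product over the blocks, in which a block of size $m$ carries the
antisymmetrization of $v_1\otimes\dots\otimes v_m$. Adding $v_a$ to
$v_{a+1}$ does not change such an antisymmetrization, so
$w_C\in P_\lambda$.

\begin{lemma}\label{lem:span}
The $w_C$ with $C$ of weight $\lambda$ span $P_\lambda$.
\end{lemma}

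\begin{proof}
Let $0\ne x\in P_\lambda$. We first check that
$\lambda_a\ge\lambda_{a+1}$ for all $a<n$. The matrix $s=u_al_a^{-1}u_a$
sends $v_a\mapsto-v_{a+1}$ and $v_{a+1}\mapsto v_a$, and fixes the other
basis vectors. So $0\ne sx\in T_\mu$, where $\mu$ is $\lambda$ with
entries $a$ and $a+1$ exchanged. Now $u_a^{-1}sx=l_a^{-1}x$. By
\eqref{eq:triangular}, the left side has a nonzero component of weight
$\mu$, while the right side involves only weights at most $\lambda$.
Hence $\mu\le\lambda$, that is, $\lambda_{a+1}\le\lambda_a$.

We now use induction on $r$, starting from the trivial case
$V^{\otimes0}=k$. Write
\[
x=x_1\otimes v_1+\dots+x_m\otimes v_m,\qquad x_m\ne0,
\]
and for fixed $r$ use induction on $m$. Comparing the terms ending in
$v_m$ in the equation $u_ax=x$ gives $u_ax_m=x_m$. Therefore
$x_m=\sum_D c_Dw_D$, where $D$ runs over the column systems on
$\{1,\dots,r-1\}$ of weight $\lambda-\varepsilon_m$.

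If $m>1$, each such $D$ has $\lambda_{m-1}-(\lambda_m-1)\ge1$ blocks of
size exactly $m-1$; adjoin $r$ to one of them. If $m=1$, adjoin the new
block $\{r\}$. Either way we obtain a column system $D^+$ of weight
$\lambda$, and expansion along the last factor gives
\[
w_{D^+}=w_D\otimes v_m+(\text{terms ending in }v_1,\dots,v_{m-1}).
\]
So $x-\sum_D c_Dw_{D^+}$ lies in $P_\lambda$, and is either zero or has
a smaller value of $m$.
\end{proof}

\begin{theorem}\label{th:centralizer}
If $\theta\in\End_k(T)$ preserves every $T_\lambda$ and commutes with
every $u_a$ and $l_a$, then $\theta\in\rho(k\Sym_r)$.
\end{theorem}

\begin{proof}
Suppose $\theta\ne0$, and let $\lambda$ be the largest weight with
$\theta T_\lambda\ne0$. It is enough to find an element of $k\Sym_r$
that agrees with $\theta$ on $T_\lambda$ and kills $T_\mu$ for all
$\mu>\lambda$. Subtracting it preserves the hypotheses and leaves either
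zero or an operator with smaller $\lambda$, and there are only finitely
many weights.

Use the basis $v_\ii$ to regard tensors as column vectors and operators
as matrices. Let $M$ be the matrix of $\theta$ on $T_\lambda$. For
$x\in T_\lambda$, \eqref{eq:triangular} gives
\[
u_a\theta x-\theta x=\theta(u_ax-x)=0,
\]
so the columns of $M$ lie in $P_\lambda$. The transpose $\theta^\tp$
satisfies the same hypotheses, with the same $\lambda$, because $u_a$
and $l_a$ act by transposed matrices. So the columns of $M^\tp$ also lie
in $P_\lambda$. If $\pi$ is any projection of $T_\lambda$ onto
$P_\lambda$, it follows that
\[
M=\pi M\pi^\tp=\sum_{\ii,\jj}M_{\ii\jj}\,(\pi v_\ii)(\pi v_\jj)^\tp.
\]
By Lemma \ref{lem:span}, $M$ is a linear combination of matrices
$w_Cw_D^\tp$, with $C$ and $D$ of weight $\lambda$.

Two such column systems have the same block sizes, so $w_C=\sigma w_D$
for some $\sigma\in\Sym_r$. We finish by showing that $\sigma\kappa_D$
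acts on $T_\lambda$ as $w_Cw_D^\tp$ and kills $T_\mu$ for $\mu>\lambda$.
Suppose $\kappa_Dv_\ii\ne0$. Then the factors of $v_\ii$ within each
block of $D$ are distinct. A block of size $m$ therefore contributes at
most $\varepsilon_1+\dots+\varepsilon_m$ to the weight, with equality
only if its factors are $v_1,\dots,v_m$ in some order. So $v_\ii$ has
weight at most $\lambda$, with equality only if $v_\ii=\tau v_D$ for
some $\tau\in\Sym_D$. Finally, both $\sigma\kappa_D$ and $w_Cw_D^\tp$
send $\tau v_D$ to $\sgn(\tau)w_C$, and both kill the other basis
tensors of weight $\lambda$.
\end{proof}

\section{Fields with more than $r$ elements}\noindent
The size of the field enters only through the next lemma. Let
$X=(x_{ab})$ be an $n\times n$ matrix of indeterminates.

\begin{lemma}\label{lem:vanish}
Suppose $|k|>r$. If $f\in k[x_{ab}]$ is homogeneous of degree $r$ and
vanishes on $SL(n,k)$, then $f=0$.
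\end{lemma}

\begin{proof}
For any choice of indices $a_j\ne b_j$, the polynomial
\[
f\bigl(E_{a_1b_1}(t_1)\cdots E_{a_Nb_N}(t_N)\bigr)\in k[t_1,\dots,t_N]
\]
has degree at most $r$ in each variable and vanishes on $k^N$, so it is
zero. Giving the $t_j$ values in $\overline k$, we see that $f$ vanishes
on $SL(n,\overline k)$. Every invertible matrix over $\overline k$ is a
scalar multiple of one of determinant $1$, so by homogeneity $f$
vanishes on $GL(n,\overline k)$. Then $f\cdot\det$ vanishes at every
matrix over the infinite field $\overline k$, and so $f=0$.
\end{proof}

\begin{theorem}\label{th:phi}
If $|k|>r$, then $\varphi$ is surjective.
\end{theorem}

\begin{proof}
A matrix commutes with $\Sym_r$ on $T$ precisely when its $(\ii,\jj)$
entry depends only on the $\Sym_r$-orbit of $(\ii,\jj)$. The $(\ii,\jj)$
entry of $X^{\otimes r}$ is $x_{i_1j_1}\cdots x_{i_rj_r}$, and this sets
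up a bijection between the orbits and the monomials $\omega$ of degree
$r$. Hence
\begin{equation}\label{eq:generic}
X^{\otimes r}=\sum_\omega \omega\,\xi_\omega,
\end{equation}
where the indicator matrices $\xi_\omega$ of the orbits form a basis of
$\End_{\Sym_r}(T)$. If a linear form $L$ on this algebra kills
$\varphi(kG)$, then the polynomial $\sum_\omega L(\xi_\omega)\,\omega$
takes the value $L(g^{\otimes r})=0$ at each $g\in SL(n,k)$. By Lemma
\ref{lem:vanish}, $L=0$.
\end{proof}

\begin{cor}\label{cor:duality}
Let $k$ be a field, finite or infinite, with more than $r$ elements, and
let $G$ be $GL(V)$ or $SL(V)$. Then both
$\varphi\colon kG\to\End_{\Sym_r}(V^{\otimes r})$ and
$\rho\colon k\Sym_r\to\End_G(V^{\otimes r})$ are surjective.
\end{cor}

\begin{proof}
Only $\rho$ remains. The coordinate projections of $T$ onto the
$T_\lambda$ commute with $\Sym_r$, so they lie in $\varphi(kG)$ by
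Theorem \ref{th:phi}. Any $\theta\in\End_G(T)$ therefore preserves every
$T_\lambda$. Since $u_a,l_a\in G$, Theorem \ref{th:centralizer} applies.
\end{proof}

\begin{rks}
(a) If the theorem of De Concini and Procesi over $\overline k$ is
granted, as it is in \cite{BD}, then Section \ref{sec:schur} can be
skipped and the present section is the whole proof of the duality.
Indeed, for $\theta\in\End_G(T)$, Lemma \ref{lem:vanish} shows that the
entries of $\theta X^{\otimes r}-X^{\otimes r}\theta$ are zero. So
$\theta$ commutes with $GL(n,\overline k)$. It is thus a linear
combination of permutations over $\overline k$, and hence over $k$.

(b) Several ingredients are classical. For a partition $\lambda$, the
space $T_\lambda$ is a Young permutation module, the $w_C$ are its
polytabloids up to sign, and the statement of Lemma \ref{lem:span} is
the kernel intersection theorem \cite[Corollary 17.18]{James}. The
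reflection argument and the passage to the leading term in the last
factor are familiar from highest weight theory. The elements
$\sigma\kappa_D$ are of the kind that make up Murphy's basis
\cite{Murphy}. Andersen, Stroppel and Tubbenhauer \cite{AST} filter the
endomorphisms of a tilting module by the weight spaces on which they
vanish, and the proof of Theorem \ref{th:centralizer} can be seen as an
explicit version of their construction, with Lemma \ref{lem:span} and
the $\sigma\kappa_D$ in place of tilting theory. Formula
\eqref{eq:generic} is the usual pairing of the Schur algebra with forms
of degree $r$ \cite[Chapter 2]{Green}.
\end{rks}

\section{An example over small fields}\noindent
Formula \eqref{eq:generic} also shows why a bound on $|k|$ is needed.
Take $k=\F_q$, $n\ge2$ and $r>q$. The nonzero form
\[
x_{11}^{\,r-q}\,x_{12}\,\bigl(x_{11}^{\,q-1}-x_{12}^{\,q-1}\bigr)
\]
has degree $r$ and vanishes at every matrix over $k$. Its coefficients
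define a nonzero linear form on $\End_{\Sym_r}(T)$ that kills
$\varphi(kG)$, so $\varphi$ is not surjective. In particular, for
$n>r>q$ the map $\rho$ is bijective by Theorem \ref{th:stable}, although
the other half of the duality fails. Failure can also occur at $r=q$: as
observed in \cite{BD}, for $n=r=q=2$ the algebras $kG$ and
$\End_{\Sym_r}(T)$ have dimensions $6$ and $10$.

\begin{thebibliography}{99}

\bibitem{AST} H.~H. Andersen, C.~Stroppel and D.~Tubbenhauer,
\emph{Cellular structures using $U_q$-tilting modules},
Pacific J. Math. \textbf{292} (2018), 21--59.

\bibitem{BD} D.~Benson and S.~Doty,
\emph{Schur--Weyl duality over finite fields},
Arch. Math. (Basel) \textbf{93} (2009), 425--435; arXiv:0805.1235.

\bibitem{Bryant} R.~M. Bryant,
\emph{Lie powers of infinite-dimensional modules},
Beitr\"age Algebra Geom. \textbf{50} (2009), 179--193.

\bibitem{CL} R.~W. Carter and G.~Lusztig,
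\emph{On the modular representations of the general linear and symmetric
groups}, Math. Z. \textbf{136} (1974), 193--242.

\bibitem{Cruz} T.~Cruz,
\emph{Schur--Weyl duality over commutative rings},
Comm. Algebra \textbf{47} (2019); arXiv:2009.10166.

\bibitem{DP} C.~De Concini and C.~Procesi,
\emph{A characteristic free approach to invariant theory},
Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{Donkin} S.~Donkin,
\emph{Double centralisers and annihilator ideals of Young permutation
modules}, arXiv:2006.02344.

\bibitem{Doty} S.~Doty,
\emph{Schur--Weyl duality in positive characteristic},
arXiv:math/0610591.

\bibitem{Green} J.~A. Green,
\emph{Polynomial representations of $GL_n$}, 2nd ed.,
Lecture Notes in Math. 830, Springer, 2007.

\bibitem{Hashimoto} M.~Hashimoto,
\emph{Another proof of theorems of De Concini and Procesi},
arXiv:math/0408429.

\bibitem{James} G.~D. James,
\emph{The representation theory of the symmetric groups},
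Lecture Notes in Math. 682, Springer, 1978.

\bibitem{KSX} S.~K\"onig, I.~H. Slung{\aa}rd and C.~Xi,
\emph{Double centralizer properties, dominant dimension, and tilting
modules}, J. Algebra \textbf{240} (2001), 393--412.

\bibitem{Murphy} G.~E. Murphy,
\emph{The representations of Hecke algebras of type $A_n$},
J. Algebra \textbf{173} (1995), 97--121.

\bibitem{Schur} I.~Schur,
\emph{\"Uber die rationalen Darstellungen der allgemeinen linearen
Gruppe}, Sitzungsber. Preuss. Akad. Wiss. (1927), 58--75.

\end{thebibliography}

\end{document}
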